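\documentclass{amsart}
\usepackage{amssymb,amsmath,paralist}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Sharp grid bounds for straight-line drawings based on transversal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi, Fusy and Liang gave a straight-line drawing algorithm for plane graphs with faces of degree 3 and 4 and no separating 3-cycle. On a triangulation of the square with $n$ vertices, it uses a $W\times H$ grid with $W+H\leq n-1$, whichever transversal structure it starts from. We compute the structure that minimizes the half-perimeter of their face-counting drawing, and prove that it achieves
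$$W+H\leq \tfrac4d\,(n-1+q_d)\qquad\text{for } d=4,5,6,$$
where $q_d$ is a weighted count of the cycles of length less than $d$ that enclose a vertex. The case $d=4$ is the known bound. Each of the constants $4/d$ is best possible.

We also draw, in linear time, every 5-connected plane graph with at least five outer vertices on a grid with $W+H\leq\frac45(n-1)$, hence of area at most $\frac4{25}(n-1)^2$. The previous bound was $W+H\leq n-2$. The constants $\frac45$ and $\frac4{25}$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{drawing on a $W\times H$ grid} of a plane graph places the vertices in $\{0,\ldots,W\}\times\{0,\ldots,H\}$ and represents the edges by non-crossing segments, respecting the embedding and the outer face. De Fraysseix, Pach and Pollack~\cite{FPP90} and Schnyder~\cite{Sch90} showed that $W$ and $H$ can be taken linear in the number $n$ of vertices. Much of the later work, surveyed in~\cite{DF14}, is about the constants.

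\subsection{New bounds on the grid size}
Our starting point is the straight-line drawing algorithm of Bernardi, Fusy and Liang~\cite{BFL25}. It applies to \emph{adapted 3,4-angulations of the square}: plane graphs with a quadrangular outer face, inner faces of degree 3 or 4, and no non-facial 3-cycle. The edge-maximal graphs in this class are the \emph{irreducible triangulations}. For these the algorithm takes any \emph{transversal structure} as input and guarantees $W+H\leq n-1$. Nested 4-cycles show that no smaller bound in terms of $n$ alone is possible.

We show that short cycles are the only obstruction to a smaller grid, and we quantify their effect. Call a cycle \emph{enclosing} if it has a vertex in its interior. Let $q_d$ be the largest value of $\sum_C(d-|C|)$ over the families of enclosing cycles whose sets of interior vertices are distinct, and pairwise nested or disjoint. For an irreducible triangulation, $q_4=0$, and $q_5$ is at most the number of enclosing 4-cycles. Our main result, Theorem~\ref{thm:main}, is that a suitable transversal structure, computable in time $O(n^2\log n)$, gives
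\begin{equation}\label{eq:main}
W+H\;\leq\;\min\Big\{\,n-1,\ \ \tfrac45(n-1+q_5),\ \ \tfrac23(n-1+q_6)\Big\}.
\end{equation}
The second term beats the first whenever $q_5<(n-1)/4$. It is attained exactly by a two-parameter family of triangulations, for which no planar drawing on a smaller grid exists (Proposition~\ref{prop:sharp}). Corollary~\ref{cor:quad} gives a version for all adapted 3,4-angulations.

For 5-connected plane graphs we obtain the following (Corollary~\ref{cor:5conn}).
\begin{compactitem}
\item If the outer face has degree at least 5, then $W+H\leq\frac45(n-1)$ can be achieved in linear time. The area is then at most $\frac4{25}(n-1)^2$. Both constants are optimal.
\item With any outer face, triangular included, area $\frac{16}{25}n^2+O(n)$ is enough.
\end{compactitem}
Except in the case of a triangular outer face, all our drawings are \emph{rectangle-of-influence drawings}: no vertex lies in the open axis-parallel rectangle spanned by an edge.

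\subsection{A review of earlier results}\label{sec:review}
For general plane graphs, the best area bound we know is Brandenburg's $\frac89n^2+O(n)$~\cite{Bra08}. For 4-connected plane graphs with at least four outer vertices, He~\cite{He97} obtained $W+H\leq n$. Miura, Nakano and Nishizeki~\cite{MNN01} then obtained a $(\lceil n/2\rceil-1)\times\lfloor n/2\rfloor$ grid and showed that this is optimal.

For 5-connected plane graphs with at least five outer vertices, Miura proved $W+H\leq n-2$, first for straight-line drawings~\cite{Miu22} and then for rectangle-of-influence drawings~\cite{Miu24}. To our knowledge this was the best bound available, so 5-connectivity was not known to improve on the area $n^2/4$ by a constant factor. Bernardi, Fusy and Liang~\cite{BFL23} have a barycentric drawing algorithm for 5-connected triangulations, but it does not produce grid drawings.

We build on several ideas from the literature. Transversal structures are due to He~\cite{He93}. Fusy~\cite{Fus09} used them for straight-line drawing, and found that certain edges, which we call \emph{idle}, each save one line of the grid. He deduced that a uniformly random irreducible triangulation is drawn on a grid of size about $\frac{11}{27}n\times\frac{11}{27}n$. The rotations of edges that we use to pass from one structure to another are the height functions behind the distributive lattice of transversal structures~\cite{Fus09,EMSV09}. Optimizing a drawing through a minimum-cost flow on angles goes back to Tamassia~\cite{Tam87}. Our linear-time algorithm relies on the 5c-orientations of~\cite{BFL23}. The angles we derive from them are in the spirit of the link between acute triangulations and the absence of separating 4-cycles~\cite{Mae03,KW13}.

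What is new here is a min-max formula for the number of idle edges, the worst-case lower bounds on this number, and the resulting bounds on the grid.

\subsection{Outline of the article}
Section~\ref{sec:structures} sets up transversal structures and states the result we need from~\cite{BFL25}. In Section~\ref{sec:main} we prove~\eqref{eq:main}: we express the largest number of idle edges as the least cost of a \emph{level function}, and then bound this cost from below. Section~\ref{sec:five} gives the linear-time algorithm for 5-connected graphs, with a proof independent of Section~\ref{sec:main}. Section~\ref{sec:remarks} contains the matching lower bounds and some open questions.

\section{Combinatorial structures}\label{sec:structures}

In this section we fix the vocabulary and recall how a transversal structure determines a drawing.

\subsection{Planar maps}
All graphs are simple. A \emph{planar map} is a connected graph embedded in the plane. Vertices and edges on the unbounded face are \emph{outer}, and the others are \emph{inner}. An \emph{arc} is an edge with a direction, and $-a$ is the reverse of the arc $a$. A \emph{corner} $c$ at a vertex lies between an edge $e^-(c)$ and the next edge $e^+(c)$ in clockwise order. We say that $c$ \emph{follows} $e^-(c)$ and \emph{precedes} $e^+(c)$. An inner edge is preceded by two corners, which lie at different ends and on different sides of the edge. The same holds for the two corners that follow it.

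An \emph{adapted 3,4-angulation} is a planar map whose outer contour is a 4-cycle $v_1,v_2,v_3,v_4$ (in clockwise order), whose inner faces have degree 3 or 4, and in which every 3-cycle bounds a face. We always assume that there is an inner vertex. If all inner faces have degree 3, the map is an \emph{irreducible triangulation}. In an irreducible triangulation an enclosing 4-cycle has no chord, because one of the two 3-cycles formed by a chord would be enclosing.

A family of sets is \emph{laminar} if its members are distinct and any two are nested or disjoint. For a planar map $G$ we set
$$q_d(G)=\max\sum_{C}\,(d-|C|),$$
where the maximum is over the (possibly empty) families of enclosing cycles whose sets of interior vertices form a laminar family. The outer contour counts as an enclosing cycle.

\subsection{Transversal structures and idle edges}\label{sec:transversal}
Let $T$ be an irreducible triangulation.

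\begin{definition}\label{def:transversal}
A \emph{transversal structure} on $T$ gives each inner arc $a$ a \emph{type} $\tau(a)\in\ZZ/4\ZZ$, subject to the following conditions.
\begin{compactitem}
\item[(T1)] $\tau(-a)=\tau(a)+2$.
\item[(T2)] The inner arcs leaving $v_i$ have type $i$.
\item[(T3)] Clockwise around an inner vertex, the type of the outgoing arcs increases by $0$ or $1$ at each corner, and it increases at exactly four corners.
\end{compactitem}
A corner at an inner vertex is \emph{null} if the type does not increase there. An edge between two inner vertices is \emph{idle} if both corners preceding it are null.
\end{definition}

In the usual terminology, the types $1,2,3,4$ are outgoing red, outgoing blue, incoming red and incoming blue. Every irreducible triangulation has a transversal structure, and one can be found in linear time~\cite{He93,KH97}.

Let $V$ be the set of inner vertices. A face is a \emph{core face} if its three vertices are inner, and $F$ denotes the set of core faces. A \emph{core corner} is a corner of a core face. A \emph{core edge} is an edge with a core face on each side.

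\begin{lemma}\label{lem:null}
In a transversal structure, each inner vertex $v$ has $\deg(v)-4$ null corners, each core face has exactly one, and the other faces have none. In particular idle edges are core edges, and $\sum_{v\in V}(\deg(v)-4)=|F|$.
\end{lemma}

\begin{proof}
The first claim restates (T3). In a face bounded by three inner edges, (T1) shows that the three increments of type sum to $2$ modulo $4$. So they are $0,1,1$ in some order. If the face has an outer vertex, then by (T2) the increment $0$ occurs there. Finally, in the face containing the outer edge $\{v_i,v_{i+1}\}$, the two arcs leaving the inner vertex have the distinct types $i+2$ and $i+3$.
\end{proof}

\subsection{From a transversal structure to a drawing}
We use the following case of the results of~\cite[Section~3]{BFL25}. The face-counting version is the compact drawing of~\cite{Fus09}.

\begin{thm}[\cite{BFL25,Fus09}]\label{thm:BFL}
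Let $T$ be an irreducible triangulation with $n$ vertices, endowed with a transversal structure having $\iota$ idle edges. One can compute in linear time a drawing of $T$ on a $W\times H$ grid with $W+H\leq n-1-\iota$, such that:
\begin{compactitem}
\item[(i)] $v_1,v_2,v_3,v_4$ are placed at $(0,0),(0,H),(W,H),(W,0)$;
\item[(ii)] arcs of type $1$ go strictly up and weakly right, and arcs of type $2$ go strictly right and weakly down.
\end{compactitem}
The face-counting drawing of the structure has half-perimeter exactly $n-1-\iota$.
\end{thm}

Here is the translation to the notation of~\cite{BFL25}. The label of a corner is the type of the arc that it follows, so the idle edges are the inner edges lying in none of the four trees of the grand-Schnyder wood. Their number is called $\mathbf e_0$ in~\cite[Section~3.5]{BFL25}, where the bound reads $\mathbf v+3-\mathbf e_0$ with $\mathbf v=n-4$. Property (ii) expresses that the coordinates are increasing functions on the orientations $A_o$ and $A_e$.

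The next property is known for Fusy's original drawing~\cite{SZ11}. We include the short proof in the form we need.

\begin{lemma}\label{lem:RI}
The drawing of Theorem~\ref{thm:BFL} is a rectangle-of-influence drawing.
\end{lemma}

\begin{proof}
Suppose that a vertex $w$ lies in the open rectangle spanned by an edge $e$. Then $w$ is an inner vertex. Assume that $e$ has negative slope and passes below $w$; the other three cases are obtained by rotation. Follow arcs of type 3 from $w$. By (ii), this path stays in the closed south-west quadrant of $w$ and ends at $v_1$. The line through $e$ separates $w$ from $v_1$, and it meets the quadrant only in interior points of $e$. So the path crosses $e$, which contradicts planarity.
\end{proof}

The rectangle-of-influence property is preserved when vertices or edges are deleted. It therefore holds for all the drawings that we obtain from Theorem~\ref{thm:BFL} by deletions.

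\section{Straight-line drawing of irreducible triangulations}\label{sec:main}

In this section we prove the main result. Throughout, $T$ is an irreducible triangulation with $n$ vertices.

\subsection{The drawing algorithm}
Let $\kappa(T)$ be the largest number of idle edges in a transversal structure of $T$. The algorithm computes a structure with $\kappa(T)$ idle edges and applies Theorem~\ref{thm:BFL} to it.

\begin{thm}\label{thm:main}
In time $O(n^2\log n)$ one can compute a rectangle-of-influence drawing of $T$ on a $W\times H$ grid such that
$$W+H\;\leq\; n-1-\kappa(T)\;\leq\;\frac4d\big(n-1+q_d(T)\big)\qquad\text{for } d=4,5,6.$$
\end{thm}

The analysis rests on the following dual objects.

\begin{definition}\label{def:level}
A \emph{level function} is a function $\lambda:V\cup F\to\ZZ$ such that:
\begin{compactitem}
\item[(L1)] $\lambda(f)\leq\lambda(v)$ whenever $v$ is a vertex of the core face $f$;
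\item[(L2)] for each core edge, $\lambda$ is not constant on the set formed by its two ends and its two incident faces.
\end{compactitem}
Its \emph{cost} is $\displaystyle\cost(\lambda)=\sum_{v\in V}(\deg(v)-4)\,\lambda(v)-\sum_{f\in F}\lambda(f)$.
\end{definition}

\begin{prop}\label{prop:minmax}
The number $\kappa(T)$ equals the minimal cost of a level function. A transversal structure with $\kappa(T)$ idle edges can be computed in time $O(n^2\log n)$.
\end{prop}

\begin{prop}\label{prop:cost}
For $d\in\{5,6\}$, every level function $\lambda$ satisfies
$$d\cdot\cost(\lambda)\;\geq\;(d-4)(n-1)-4\,q_d(T).$$
\end{prop}

The case $d=4$ of Theorem~\ref{thm:main} only says that $\kappa(T)\geq0$. So the theorem follows from these two propositions, Theorem~\ref{thm:BFL} and Lemma~\ref{lem:RI}. We prove Proposition~\ref{prop:minmax} in Section~\ref{sec:minmax}, and Proposition~\ref{prop:cost} in Sections~\ref{sec:surplus} and~\ref{sec:cost}.

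\subsection{Proof of the min-max formula}\label{sec:minmax}
We write $(v,f)$ for the corner at the vertex $v$ in the face $f$. For a transversal structure, let $\nu$ be the indicator function of its null corners. By Lemma~\ref{lem:null}, every function $\lambda$ on $V\cup F$ satisfies
\begin{equation}\label{eq:costnu}
\cost(\lambda)=\sum_{(v,f)\text{ core corner}}\nu(v,f)\,\big(\lambda(v)-\lambda(f)\big).
\end{equation}
Suppose that $\lambda$ is a level function. By (L1) all the terms are non-negative. An idle edge $\{u,v\}$, preceded by the corners $(u,f)$ and $(v,f')$, accounts for the two terms $\lambda(u)-\lambda(f)$ and $\lambda(v)-\lambda(f')$. Their sum is at least $1$ by (L1) and (L2). Since a corner precedes only one edge, we get $\kappa(T)\leq\cost(\lambda)$.

For the converse, fix a transversal structure $\tau_0$ with null indicator $\nu_0$. Introduce two variables $x(e),y(e)$ for each core edge $e$, and set $x(e)=y(e)=0$ for the other edges. Consider the linear program
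\begin{equation}\label{eq:primal}
\text{maximize }\sum_e\big(y(e)-x(e)\big)\quad\text{subject to}\quad
\begin{cases}x(e)\leq y(e)&\text{for core edges }e,\\ y(e^+(c))-x(e^-(c))\leq\nu_0(c)&\text{for core corners }c.\end{cases}
\end{equation}
Its dual is to minimize $\sum_c\nu_0(c)\psi(c)$ over the functions $\psi\geq0$ on core corners such that
\begin{equation}\label{eq:dual}
\sum_{c\text{ precedes }e}\psi(c)\;=\sum_{c\text{ follows }e}\psi(c)\;\geq\;1\qquad\text{for every core edge }e.
\end{equation}
The zero vector is feasible for~\eqref{eq:primal}. Adding the three constraints of a core face shows that $y(e)-x(e)\leq1$ for every $e$, so the optimum $\mu$ is finite. Each constraint has at most one coefficient $+1$ and one coefficient $-1$, so the system is totally unimodular. Hence both programs have integer solutions of value $\mu$.

The dual is an uncapacitated minimum-cost flow problem with $O(n)$ nodes and arcs, costs in $\{0,1\}$ and total supply $O(n)$. The primal variables are its node potentials. The successive shortest path algorithm~\cite{AMO93} finds both optimal solutions in time $O(n^2\log n)$.

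\smallskip
\noindent\emph{The primal solution gives a structure with at least $\mu$ idle edges.} Add $x(e)$ to the types of both arcs of each edge $e$. Conditions (T1) and (T2) are preserved. Corners that are not core corners lie between non-core edges, so nothing changes there. At a core corner $c$ the increment of type becomes $1-\nu(c)$, where
$$\nu(c)=\nu_0(c)+x(e^-(c))-x(e^+(c))\;\geq\;y(e^+(c))-x(e^+(c))\;\geq\;0.$$
The terms in $x$ cancel when we sum over the corners of a face or of a vertex. So $\nu$ sums to $1$ in each core face, whence $\nu(c)\in\{0,1\}$, and the increments still sum to $4$ around each inner vertex. Thus (T3) holds. The displayed inequality also shows that each of the $\mu$ edges with $y(e)-x(e)=1$ is idle.

\smallskip
\noindent\emph{The dual solution gives a level function of cost $\mu$.} Consider the angular map of $T$. Its nodes are the vertices and inner faces of $T$, and it has one edge for each corner in an inner face. Its bounded faces are quadrangles, one for each inner edge of $T$. Let $R$ be the subgraph formed by the core corners. Give the edge $(v,f)$ of $R$ the value $\psi(v,f)$ in the direction from $f$ to $v$, and the opposite value in the other direction. The equality in~\eqref{eq:dual} says that these values sum to zero around the quadrangle of each core edge.

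Let $Z$ be a cycle of $R$. The outer vertices lie outside $Z$. So do the non-core faces, because they are not on $Z$ and each is adjacent to an outer vertex. Hence every quadrangle inside $Z$ comes from a core edge, and the values sum to zero along $Z$. It follows that there is a function $\lambda:V\cup F\to\ZZ$ with $\lambda(v)-\lambda(f)=\psi(v,f)$ at every core corner. Condition (L1) holds because $\psi\geq0$, and (L2) holds by the inequality in~\eqref{eq:dual}. By~\eqref{eq:costnu} applied to $\nu_0$, the cost of $\lambda$ is $\mu$.

\smallskip
Altogether $\mu\leq\kappa(T)\leq\cost(\lambda)=\mu$, which proves Proposition~\ref{prop:minmax}.\qed

\subsection{The surplus of a set of vertices}\label{sec:surplus}
In this subsection we relate the cost to the lengths of enclosing cycles. For $S\subseteq V$, let $T[S]$ be the induced subgraph, $E(S)$ its set of edges, and $\Delta(S)$ the set of faces of $T$ with all three vertices in $S$. Let $\partial S$ be the set of vertices of $T$ outside $S$ that have a neighbor in $S$. The \emph{surplus} of $S$ is
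$$\sigma(S)=\sum_{v\in S}(\deg(v)-4)-|\Delta(S)|.$$
We call $S$ \emph{connected} if $T[S]$ is non-empty and connected. In that case a \emph{hole} of $S$ is a bounded face of $T[S]$ that is not in $\Delta(S)$. If $h(S)$ is the number of holes, Euler's relation reads
\begin{equation}\label{eq:euler}
|S|-|E(S)|+|\Delta(S)|=1-h(S).
\end{equation}

\begin{lemma}\label{lem:surplus}
Let $S\subseteq V$ be connected. Then:
\begin{compactitem}
\item[(a)] $\sigma(S)\geq4h(S)$;
\item[(b)] $\sigma(S)\geq|\partial S|-4$;
\item[(c)] if $\sigma(S)\leq1$, then $S$ is the set of interior vertices of a cycle of length $\sigma(S)+4$, and this cycle has vertex set $\partial S$.
\end{compactitem}
\end{lemma}

\begin{proof}
Let $h=h(S)$, and let $t_i$ be the number of faces with exactly $i$ vertices in $S$. We have $\sum_{v\in S}\deg(v)=t_1+2t_2+3t_3$ and $2|E(S)|=t_2+3t_3$. Together with~\eqref{eq:euler}, this gives
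\begin{equation}\label{eq:sigma}
\sigma(S)=t_1-4+4h.
\end{equation}
Call \emph{petal} a face with exactly one vertex in $S$, and call \emph{rim} its side opposite to that vertex.

(a) Let $X$ be the set of faces having a vertex in $S$. Let $Y$ be the set of edges with a face of $X$ on exactly one side. Each edge of $Y$ is the rim of exactly one petal, and the remaining petals come in pairs sharing a rim. Hence $|Y|\leq t_1$ and $|Y|\equiv t_1\pmod2$. Every vertex has even degree in $Y$, so $Y$ is an edge-disjoint union of cycles. Each face of $X$ lies inside an odd number of these cycles. As the cycles avoid $S$, one of them, say $C$, has a vertex of $S$ in its interior. By irreducibility $t_1\geq|C|\geq4$, and (a) follows from~\eqref{eq:sigma}.

(b) Let $w\in\partial S$. If all the neighbors of $w$ are in $S$, then $w$ is the only vertex in some hole. At most $h$ vertices are of this kind. Otherwise, turning around $w$, we enter $S$ and leave $S$ at least once each, so $w$ lies on at least two petals. Each petal has two vertices outside $S$, so at most $t_1$ vertices are of this second kind. Thus $|\partial S|\leq t_1+h\leq\sigma(S)+4$.

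(c) If $\sigma(S)\leq1$, then $h=0$ and $t_1\leq5$. The edges of $Y$ not on $C$ form a union of cycles with at most one edge, so $Y=C$. By parity $|C|=t_1=\sigma(S)+4$, and therefore the rims are exactly the edges of $C$. Since $h=0$, the proof of (b) shows that $\partial S$ is the vertex set of $C$. Finally $X$ is the set of faces inside $C$. So each interior vertex of $C$ belongs to $S\cup\partial S$, hence to $S$.
\end{proof}

By Lemma~\ref{lem:null} we have $\sigma(V)=0$. The surplus is additive over connected components, so by (a) each component of $T[V]$ has surplus $0$. By (c), each component is the interior of a 4-cycle on the outer vertices. Hence $V$ is connected and $|\partial V|=4$.

From now on we fix $d\in\{5,6\}$ and write $k=d-4$. The \emph{deficiency} of a connected set $S$ is
$$\df(S)=\max\big(0,\;k-\sigma(S)\big).$$
By Lemma~\ref{lem:surplus}(c), a set of positive deficiency is the interior of a cycle $C$ with $d-|C|=\df(S)$. Therefore
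\begin{equation}\label{eq:laminar}
\sum_{S\in\cF}\df(S)\leq q_d(T)\qquad\text{for every laminar family $\cF$ of connected subsets of $V$.}
\end{equation}

\subsection{Bound on the cost of a level function}\label{sec:cost}
In this subsection we prove Proposition~\ref{prop:cost}. Fix a level function $\lambda$. By Lemma~\ref{lem:null}, adding a constant to $\lambda$ does not change its cost, so we assume $\lambda\geq1$. Put
$$S_j=\{v\in V\mid\lambda(v)\geq j\},\qquad F_j=\{f\in F\mid\lambda(f)\geq j\}.$$
By (L1) we have $F_j\subseteq\Delta(S_j)$, and so
\begin{equation}\label{eq:layers}
\cost(\lambda)=\sum_{j\geq1}\ \sum_{K\text{ component of }T[S_j]}\Big(\sigma(K)+|\Delta(K)\setminus F_j|\Big).
\end{equation}
All the terms are non-negative, by Lemma~\ref{lem:surplus}(a).

We arrange the components in a rooted tree $\cK$ of connected sets. The root is $V$. For $K\in\cK$, let $j(K)$ be the least value of $\lambda$ on $K$, and let $L(K)$ be the set of vertices of $K$ where it is attained. The \emph{children} of $K$ are the components of $T[K\setminus L(K)]$. The sets $L(K)$ partition $V$. By induction, each $K\in\cK$ is a component of $T[S_{j(K)}]$. Define
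$$\ell(K)=|\Delta(K)\setminus F_{j(K)}|,\qquad\omega(K)=\sigma(K)+\ell(K).$$
Then~\eqref{eq:layers} gives
\begin{equation}\label{eq:omega}
\cost(\lambda)\geq\sum_{K\in\cK}\omega(K).
\end{equation}

Delete from $T[K]$ the edges with both ends in $L(K)$, and call \emph{pieces} of $K$ the vertex sets of the resulting components. Let $N(K)$ be the number of pieces, and let $D(K)$ be the sum of their deficiencies. The next two lemmas compare the quantity $N(K)-1+|\partial K|$ with the number of vertices and with $\omega(K)$.

\begin{lemma}\label{lem:count}
We have $\displaystyle\sum_{K\in\cK}\big(N(K)-1+|\partial K|\big)\geq n-1$.
\end{lemma}

\begin{proof}
Let $K$ have children $K_1,\ldots,K_r$. Form the bipartite graph that joins $v\in L(K)$ to $K_i$ when $v\in\partial K_i$. It has $|L(K)|+r$ vertices, at most $\sum_i|\partial K_i|$ edges, and $N(K)$ components. Hence
$$N(K)\geq|L(K)|+r-\sum_{i=1}^r|\partial K_i|.$$
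Summing over $K$ and using $|\partial V|=4$, we obtain
$$\sum_KN(K)\geq(n-4)+(|\cK|-1)-\Big(\sum_K|\partial K|-4\Big),$$
which is the claim.
\end{proof}

\begin{lemma}\label{lem:local}
Every $K\in\cK$ satisfies
$$d\cdot\omega(K)\;\geq\;k\big(N(K)-1+|\partial K|\big)-\tfrac43\big(2D(K)+\df(K)\big).$$
\end{lemma}

\begin{proof}
We write $j,\ell,\omega,N,D,h$ for the values of these parameters at $K$. Let $A=\Delta(K)\cap F_j$, so that $|A|=|\Delta(K)|-\ell$ and $\omega=\sum_{v\in K}(\deg(v)-4)-|A|$. Call a face of $A$ \emph{flat} if its three vertices are in $L(K)$, and let $m$ be the number of flat faces.

A face of $A$ that is not flat has a vertex outside $L(K)$, so its three vertices lie in a single piece. Summing over the pieces $B$, we get
\begin{equation}\label{eq:one}
\omega\;\geq\;\sum_B\sigma(B)-m\;\geq\;kN-D-m.
\end{equation}

Next we bound $m$. A flat face shares no edge with another face of $A$. Indeed, such an edge would be a core edge with both ends at level $j$. Both incident faces would then be at level exactly $j$ by (L1), contrary to (L2). So the flat faces have $3m$ distinct edges. Delete these edges from $T[K]$. They have both ends in $L(K)$, so the remaining plane graph has at most $N$ components. The $|A|-m$ other faces of $A$ are still among its bounded faces. Euler's relation for this graph gives
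$$|K|-\big(|E(K)|-3m\big)+\big(|A|-m\big)\leq N.$$
By~\eqref{eq:euler}, this reads
\begin{equation}\label{eq:two}
2m\leq N-1+h+\ell.
\end{equation}

We also have $\sigma(K)\geq h+k-\df(K)$. For $h=0$ this follows from the definition of the deficiency. For $h\geq1$ it follows from $\sigma(K)\geq4h\geq h+k$. Thus
\begin{equation}\label{eq:three}
\omega\geq h+\ell+k-\df(K).
\end{equation}
Adding~\eqref{eq:three} to twice~\eqref{eq:one}, and using~\eqref{eq:two}, we find
$$3\omega\geq3k+(2k-1)(N-1)-2D-\df(K).$$
Since $N\geq1$ and $\frac43(2k-1)\geq k$, this implies
$$4\omega\geq4k+k(N-1)-\tfrac43\big(2D+\df(K)\big).$$
Lemma~\ref{lem:surplus}(b) gives $k\omega\geq k|\partial K|-4k$. The sum of the last two inequalities is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The family $\cK$ is laminar. The pieces of a set $K$ are disjoint, and each child of $K$ is contained in one of them. Moreover each piece meets $L(K)$, because $K$ is connected. Hence the pieces of all the sets in $\cK$ are distinct and form a laminar family too. By~\eqref{eq:laminar},
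$$\sum_K\df(K)\leq q_d(T)\qquad\text{and}\qquad\sum_KD(K)\leq q_d(T).$$
We now sum Lemma~\ref{lem:local} over $K$, and apply~\eqref{eq:omega} and Lemma~\ref{lem:count}. The result is $d\cdot\cost(\lambda)\geq k(n-1)-4q_d(T)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{On allowing faces of degree 4}
In this subsection we return to the full class of maps treated in~\cite{BFL25}.

\begin{cor}\label{cor:quad}
Let $G$ be an adapted 3,4-angulation with $n$ vertices and $\ff_4$ inner faces of degree $4$. In time $O(n^2\log n)$ one can compute a rectangle-of-influence drawing of $G$ with
$$W+H\leq\min\Big\{n-1,\ \tfrac45\big(n-1+q_5(G)+3\ff_4\big)\Big\}.$$
\end{cor}

\begin{proof}
One can add a diagonal to each quadrangular inner face, in linear time, so as to get an irreducible triangulation~\cite[Section~5.2]{BFL25}. This gives the bound $n-1$.

For the second bound, let $T$ be obtained from $G$ by inserting in each quadrangular inner face a \emph{new} vertex joined to its four vertices. Opposite vertices of such a face are not adjacent in $G$, so $T$ is irreducible. It has $n+\ff_4$ vertices. By Theorem~\ref{thm:main}, it is enough to show that $q_5(T)\leq q_5(G)+2\ff_4$.

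Let $\cF$ be a laminar family of interiors of enclosing 4-cycles of $T$. The \emph{trace} of $B\in\cF$ is the set of its vertices that belong to $G$. Suppose that the cycle around $B$ passes through a new vertex $z$. As it has no chord, it contains two opposite neighbors of $z$, and a third neighbor of $z$ lies strictly outside it. Replacing $z$ by this third neighbor gives a 4-cycle with interior $B\cup\{z\}$. Repeating this step, we see that the trace of $B$ is the interior of a 4-cycle of $G$. So there are at most $q_5(G)$ distinct non-empty traces. If the trace is empty, this 4-cycle bounds a face of $G$ and $B$ is a single new vertex. There are at most $\ff_4$ such members.

The members with a given non-empty trace form a chain. Each member $B$ of this chain, other than the smallest, contains a new vertex $z$ that is not in its predecessor. By laminarity, $B$ is the smallest member of $\cF$ that contains $z$ and has a non-empty trace. So $z$ determines $B$, and there are at most $\ff_4$ such members over all the chains. Hence $|\cF|\leq q_5(G)+2\ff_4$.
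\end{proof}

\section{Straight-line drawing of 5-connected plane graphs}\label{sec:five}

In this section we replace the flow computation by a linear-time construction when there is no enclosing 4-cycle.

\subsection{The linear-time algorithm}
Following~\cite{BFL23}, a \emph{5c-triangulation} is a planar map whose outer contour is a 5-cycle $v_1,\ldots,v_5$ (in clockwise order), whose inner faces have degree 3, and whose enclosing cycles have length at least 5. We assume that there is an inner vertex, so the outer contour has no chord.

\begin{thm}\label{thm:five}
Every 5c-triangulation $G$ with $n$ vertices has a rectangle-of-influence drawing with $W+H\leq\frac45(n-1)$, and such a drawing can be computed in linear time.
\end{thm}

The proof has three steps. We assign non-obtuse angles to the corners of $G$. We then round the directions of the edges in five different ways to get five transversal structures. Finally we show that, up to a reflection, one of them has at least $(n-1)/5$ idle edges.

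\subsection{Angles}
We start from the existence of \emph{5c-orientations}, which we state without reference to the primal-dual completion used in~\cite{BFL23}.

\begin{thm}[{\cite[Section~2]{BFL23}}]\label{thm:5c}
In a 5c-triangulation one can, in linear time, make each edge \emph{point} either to one of its ends or to one of its incident inner faces, in such a way that:
\begin{compactitem}
\item[(O1)] an outer edge points to its inner face, and an inner edge with an outer end points to that end;
\item[(O2)] each inner face has exactly one side pointing to it, called its \emph{base};
\item[(O3)] each inner vertex has exactly five incident edges that do not point to it.
\end{compactitem}
\end{thm}

For an inner face $f$, a side $e$ of $f$ and an end $u$ of $e$, define the \emph{half-angle}
$$\beta(f,e,u)=\begin{cases}3&\text{if $e$ points to $f$,}\\ 1&\text{if $e$ points to its other face,}\\ 0&\text{if $e$ points to $u$,}\\ 2&\text{if $e$ points to its other end.}\end{cases}$$
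The \emph{angle} of the corner $(u,f)$ is $\alpha(u,f)=\beta(f,e,u)+\beta(f,e',u)$, where $e$ and $e'$ are the sides of $f$ at $u$. One should think of the unit as $\pi/10$.

\begin{lemma}\label{lem:angles}
All angles are in $\{0,\ldots,5\}$. They sum to $10$ in each inner face, to $20$ at each inner vertex, and to $6$ at each outer vertex.
\end{lemma}

\begin{proof}
By (O2), at most one of the two half-angles of a corner equals $3$. In a face, the base contributes $6$ and each other side contributes $2$. At a vertex $u$, an inner edge contributes $0$ if it points to $u$ and $4$ otherwise, while an outer edge contributes $3$. The last two sums now follow from (O3) and (O1).
\end{proof}

Consequently the arcs of $G$ can be given \emph{directions} $\theta(a)\in\ZZ/20\ZZ$ such that $\theta(-a)=\theta(a)+10$, and such that $\theta$ increases by $\alpha(c)$ when we turn clockwise through a corner $c$ of an inner face. To see this, consider the graph whose nodes are the arcs of $G$, with a link between opposite arcs and a link for each corner of an inner face. It is a planar map whose bounded faces correspond to the inner vertices and inner faces of $G$. The prescribed increments sum to $\pm20$ around a face of the first kind, and to $30\pm10$ around a face of the second kind. Both sums vanish modulo $20$. So $\theta$ exists and is found by one traversal.

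\subsection{Rounding}
For $s\in\{0,\ldots,4\}$, give each arc $a$ of $G$ the type
$$\tau_s(a)=\Big\lfloor\frac{\theta(a)+s}{5}\Big\rfloor\in\ZZ/4\ZZ.$$
Then (T1) holds. By Lemma~\ref{lem:angles}, the type increases by $0$ or $1$ at each corner of an inner face. It increases four times around an inner vertex, and once or twice through the inner corners of an outer vertex.

We now add a frame of four vertices, as is usual for rectangular duals~\cite{He93}. Let $a_i$ be the outer arc $(v_i,v_{i+1})$. The angle sum at $v_i$ gives $\theta(-a_{i-1})=\theta(a_i)+6$, that is, $\theta(a_i)=\theta(a_{i-1})+4$. So the outer contour is the concatenation of four paths $Q_1,\ldots,Q_4$, where $Q_j$ consists of the arcs $a_i$ of type $j$. One of these paths has length $2$ and the others have length $1$.

Surround $G$ by a clockwise 4-cycle $w_1,\ldots,w_4$. Join $w_{j+1}$ to all the vertices of $Q_j$, and give type $j+1$ to the arcs from $w_{j+1}$ to $Q_j$ and type $j-1$ to their reverses. Call $G_s$ the resulting map.

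\begin{lemma}\label{lem:frame}
The map $G_s$ is an irreducible triangulation with outer vertices $w_1,\ldots,w_4$, and $\tau_s$ is a transversal structure on it.
\end{lemma}

\begin{proof}
The 3-cycles of $G$ bound faces. The same is true of the new 3-cycles, because the outer contour of $G$ has no chord and consecutive paths $Q_{j-1},Q_j$ share only one vertex.

It remains to check (T3) at a vertex $v_i$. Let $j$ be the type of $a_i$, and turn clockwise around $v_i$ starting from $a_i$. If $a_{i-1}$ has type $j$, the type increases twice inside $G$ and reaches $j+2$ at $-a_{i-1}$. Then comes one arc toward the frame, of type $j+3$. If $a_{i-1}$ has type $j-1$, the type increases once inside $G$ and reaches $j+1$. Then come two arcs toward the frame, of types $j+2$ and $j+3$. In both cases there are four unit increments in all.
\end{proof}

\subsection{Counting idle edges}
An \emph{alternate pair} of an inner edge of $G$ is either the pair of corners preceding it or the pair of corners following it. It is \emph{acute} if both angles are at most $4$.

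\begin{lemma}\label{lem:acute}
There are at least $2n-2$ acute alternate pairs.
\end{lemma}

\begin{proof}
The map $G$ has $2n-7$ inner faces, and five of them have an outer edge as their base. So exactly $2n-12$ inner edges point to a face. Let $g$ be one of these edges. By (O1), both ends of $g$ are inner. Let $f$ be the face incident to $g$ that $g$ does not point to, and let $e=\{u,v\}$ be the base of $f$, where $u$ is the common end of $e$ and $g$. As $u$ is inner, $e$ has a second inner face $f'$. We have
$$\alpha(u,f)=3+1\qquad\text{and}\qquad\alpha(v,f')\leq1+3.$$
So $\{(u,f),(v,f')\}$ is an acute alternate pair of $e$. This pair determines $g$, since $f$ is the face that $e$ points to. We have found $2n-12$ acute pairs, all on edges that point to a face.

Now let $f$ be one of the five faces with an outer base, and let $u$ be its third vertex, which is inner. Let $e=\{u,v\}$ be either side of $f$ at $u$, and let $f'$ be the other face of $e$. By (O1), both sides of $f$ at $u$ point to their outer ends. Hence
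$$\alpha(u,f)=2+2\qquad\text{and}\qquad\alpha(v,f')\leq0+3.$$
This gives ten distinct acute pairs, all on edges that point to a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Reflecting $G$ preserves the angles, and exchanges the preceding and following pairs. By Lemma~\ref{lem:acute} we may therefore assume that at least $n-1$ edges are preceded by an acute pair. (If a reflection was needed, we reflect the drawing at the end.)

Let $e$ be such an edge, with arcs $a$ and $-a$. Choose $s$ with $\theta(a)+s\equiv4\pmod5$. The same congruence holds for $-a$. Subtracting an angle of at most $4$ from either direction does not change the value of $\tau_s$. So both corners preceding $e$ are null, and $e$ is idle in $G_s$.

It follows that one of the five structures $\tau_s$ has $\iota\geq(n-1)/5$ idle edges. Theorem~\ref{thm:BFL} draws $G_s$ with half-perimeter at most $(n+4)-1-\iota$. Deleting the frame frees the two extreme rows and the two extreme columns. We are left with a drawing of $G$ with $W+H\leq n-1-\iota\leq\frac45(n-1)$. Every step takes linear time.
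\end{proof}

\subsection{Arbitrary 5-connected plane graphs}
In this subsection we drop the assumption that the graph is triangulated, and we allow any outer face.

\begin{cor}\label{cor:5conn}
Let $G$ be a 5-connected plane graph with $n$ vertices and outer face of degree $p$.
\begin{compactitem}
\item[(a)] If $p\geq5$, then a rectangle-of-influence drawing with $W+H\leq\frac45(n-1)$ can be computed in linear time.
\item[(b)] If $p=4$, then $G$ has a rectangle-of-influence drawing with $W+H\leq\frac45n$.
\item[(c)] If $p=3$, then $G$ has a drawing with $W+H\leq\frac85n+1$, hence of area at most $\frac{16}{25}n^2+O(n)$.
\end{compactitem}
\end{cor}

\begin{proof}
In a 3-connected plane graph, non-consecutive vertices of a face are not adjacent. So we can add edges until all inner faces are triangles and the outer face has degree $\min(p,5)$. The graph stays simple and 5-connected. An enclosing cycle of length at most $4$ that misses an outer vertex would be a vertex cut. Thus in case (a) we get a 5c-triangulation, and in case (b) an irreducible triangulation with $q_5=1$. Theorems~\ref{thm:five} and~\ref{thm:main} apply.

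In case (c), let $v_1,v_2,v_3$ be the outer vertices, and delete the edge $\{v_1,v_3\}$. This leaves an irreducible triangulation $T$ with $q_5(T)=1$. Draw it by Theorem~\ref{thm:main} on a $W_0\times H_0$ grid with $W_0+H_0\leq\frac45n$. By Lemma~\ref{lem:null}, in each face at $v_1$ or $v_3$ the side opposite to that vertex has even type. By Theorem~\ref{thm:BFL}(ii), this side lies on a non-vertical line of slope at most $0$. The vertex $v_1$ is below such a line, and $v_3$ is above it.

Move $v_1$ down to $(0,-H_0)$, and move $v_3$ right to $(2W_0+1,H_0)$. No face of $T$ degenerates or changes orientation. The vertex $v_4=(W_0,0)$ is now strictly above the segment $[v_1,v_3]$. So after restoring the deleted edge, every face, the outer one included, is a non-degenerate triangle with the correct orientation. Such a drawing of a 2-connected planar map is planar, by the criterion recalled in~\cite[Section~3.3]{BFL25}. The grid has size $(2W_0+1)\times2H_0$.
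\end{proof}

\section{Optimality and additional remarks}\label{sec:remarks}

\subsection{Nested cycles}
In this subsection we show that our bounds are sharp. The argument is the classical one with nested cycles~\cite{FPP90,MNN01}.

Let $4\leq\ell_1\leq\cdots\leq\ell_p$ be integers such that consecutive terms differ by at most $1$, and $\ell_{p-1}=\ell_p$ if $p\geq2$. Take $p$ disjoint nested cycles of lengths $\ell_1,\ldots,\ell_p$, from the outside in, and a central vertex $z$. These $p+1$ objects are the \emph{layers}. Join $z$ to all the vertices of the last cycle. For consecutive cycles $u_1,\ldots,u_\ell$ and $u'_1,\ldots,u'_{\ell'}$, join $u_i$ to $u'_i$ and $u'_{i+1}$ (indices of $u'$ modulo $\ell'$). If $\ell'=\ell+1$, also join $u_\ell$ to $u'_1$. Call the resulting map $M(\ell_1,\ldots,\ell_p)$. All its inner faces are triangles.

\begin{lemma}\label{lem:nested}
In $M(\ell_1,\ldots,\ell_p)$, every 3-cycle bounds a face, and every enclosing 4-cycle is a layer. Every drawing of this map has $W\geq2p$ and $H\geq2p$.
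\end{lemma}

\begin{proof}
In a drawing, each of the $p$ cycles has the next layer strictly inside it. So its bounding box extends further by at least $1$ in each of the four directions. This gives the bounds on $W$ and $H$.

For the other claims it is enough to show that a chordless cycle $Z$ of length at most $4$ is a face contour or a layer. Suppose that $Z$ is not a layer. Let $C$ be the outermost layer that it meets, and let $C'$ be the next layer. If $C'=\{z\}$, then $Z$ is a triangle at $z$ and bounds a face. Otherwise, non-adjacent vertices of $C$ have no common neighbor in $C'$. So $Z$ meets $C$ in two adjacent vertices or in a single vertex.

Suppose that $Z$ meets $C$ in two adjacent vertices $u,v$. Their neighbors in $C'$ form an induced path. This path contains a unique common neighbor of $u$ and $v$, which separates the other neighbors of $u$ from those of $v$. Since $Z$ has no chord, it is the face formed by $u$, $v$ and this common neighbor.

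Suppose that $Z$ meets $C$ in a single vertex $u$. If the two neighbors of $u$ on $Z$ are adjacent, then $Z$ bounds a face. If not, then $\ell'=\ell+1$, $u=u_\ell$, and these neighbors are $u'_\ell$ and $u'_1$. The layer after $C'$ is then a cycle, so it contains no common neighbor of these two vertices. The fourth vertex of $Z$ must be $u'_{\ell+1}$. But this vertex is adjacent to $u$, a contradiction.
\end{proof}

We write $4^a$ for a sequence of $a$ terms equal to $4$, and similarly for $5^b$ and $6^c$.

\begin{prop}\label{prop:sharp}
The following lower bounds hold for every drawing of the given map, where $n$ is its number of vertices.
\begin{compactitem}
\item[(a)] For $a\geq1$, and $b=0$ or $b\geq2$, the map $M(4^a,5^b)$ is an irreducible triangulation with $q_5=a$. It requires $W+H\geq\frac45(n-1+q_5)$.
\item[(b)] For $b\geq1$, the map $M(5^b)$ is a 5c-triangulation. It requires $W\geq\frac25(n-1)$ and $H\geq\frac25(n-1)$.
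\item[(c)] For $c\geq2$, the map $M(4,5,6^c)$ is an irreducible triangulation with $q_6=O(1)$. It requires $W+H\geq\frac23n-O(1)$.
\end{compactitem}
\end{prop}

\begin{proof}
Everything follows from Lemma~\ref{lem:nested} and $n=1+\sum_i\ell_i$, except the bound on $q_6$ in (c). The hexagonal layers form a cylinder cut from a quotient of the triangular lattice, in which each edge advances by at most one sixth of a turn. So a cycle of length at most $5$ within these layers does not wind around the cylinder, and it lifts to the lattice together with its interior. In the lattice, enclosing cycles have length at least $6$. Hence every shorter enclosing cycle passes through one of the ten vertices outside the hexagonal layers. As the degrees are bounded, there are $O(1)$ such cycles.
\end{proof}

Thus Theorem~\ref{thm:five} is exact for all $n\equiv1\pmod5$, both for the half-perimeter and for the area. The cases $d=4,5$ of Theorem~\ref{thm:main} are attained exactly, and the case $d=6$ is attained up to an additive constant.

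\begin{remark}
The map $M(5^b)$ has outer vertices of degree at most $4$, but the constants of Corollary~\ref{cor:5conn}(a) are optimal among 5-connected graphs too. Take a fixed 5-connected plane graph with two pentagonal faces, such as the snub dodecahedron. Use one as the outer face and glue $M(5^b)$ into the other. By~\cite[Section~2.1]{BFL23}, deleting four vertices from a 5c-triangulation leaves every remaining vertex connected to the outer contour. So the glued graph is 5-connected, and it requires $W,H\geq\frac25n-O(1)$.
\end{remark}

\subsection{Open questions}
Our results bound $W+H$, and through it the area. We do not know whether every 5c-triangulation fits on a square grid of side $\frac25n+O(1)$, which would be the exact analogue of~\cite{MNN01}. We also do not know whether the bound of Theorem~\ref{thm:main} can be reached in linear time in general, and we make no claim of optimality for Corollary~\ref{cor:5conn}(c).

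The term $3\ff_4$ in Corollary~\ref{cor:quad} comes from a crude reduction, and it makes the second bound useless for quadrangulations. It would be interesting to decide whether a quadrangulation whose only enclosing 4-cycle is the outer contour always has a drawing with $W+H\leq cn+O(1)$ for some $c<1$. Finally, our method does not improve the bounds of~\cite{BFL25} for the orthogonal drawing of the dual map.

\end{document}
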